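\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}{Claim}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Discrepancies of tight Hamilton cycles in hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all $k\ge3$, $1\le d<k$ and $r\ge2$, we find the asymptotic minimum $d$-degree that forces a tight Hamilton cycle with high discrepancy in an $r$-edge-colored $k$-uniform hypergraph. The answer was previously known for $d=k-1$ and for $(k,d,r)=(3,1,2)$. It is given by an explicit formula, and it exceeds the existence threshold exactly when $d=1$ and either $k=3$ or $(k,r)$ is one of five pairs. This answers a question of Sun in the case of tight cycles. It also shows that a conjecture of Behague, Clemen, Hyde and Morrison holds for $k\in\{4,5,6\}$ and for no larger $k$.
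\end{abstract}

\section{Introduction}
A \emph{$k$-graph} $H$ is a family of $k$-element subsets, called edges, of a finite set $V(H)$. For $1\le d<k$, its \emph{minimum $d$-degree} $\delta_d(H)$ is the least number of edges containing a set of $d$ vertices. A \emph{tight path} is a sequence of distinct vertices in which any $k$ consecutive ones form an edge. A \emph{tight Hamilton cycle} is a cyclic ordering of $V(H)$ with the same property, so it has $|V(H)|$ edges. We write $[r]=\{1,\dots,r\}$, and $\Bin(s,p)$ for a binomial random variable.

\subsection{Background}
Suppose that the edges of a dense graph or hypergraph are colored with $r$ colors. A spanning subgraph has \emph{high discrepancy} if the share of its edges in some color exceeds $1/r$ by a constant. Balogh, Csaba, Jing and Pluh\'ar \cite{BCJP} found the minimum degree that forces such a Hamilton cycle in a $2$-colored graph, and their result was extended to all $r$ in \cite{FHLT,GKM}. For perfect matchings in $k$-graphs, Balogh, Treglown and Z\'arate-Guer\'en \cite{BTZ} settled the case $d\ge2$. The case $d=1$ was settled by Lu, Ma and Xie \cite{LMX} and independently by H\`an et al.\ \cite{HLM}.

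We study the same question for tight Hamilton cycles. Let $f(k,d)$ be the infimum of all $h$ such that every sufficiently large $n$-vertex $k$-graph with $\delta_d(H)\ge h\binom{n-d}{k-d}$ has a tight Hamilton cycle. Let $h_r(k,d)$ be the infimum of all $h$ for which there is $\gamma>0$ such that every $r$-edge-coloring of every such $k$-graph has a tight Hamilton cycle with at least $(1/r+\gamma)n$ edges of one color. Han and Zhao \cite{HZ} proved the second inequality in
\begin{equation}\label{eq:HZ}
h_r(k,d)\ge f(k,d)\ge 1-b_{k-d},\qquad\text{where}\qquad
b_s:=\min_{0\le p\le1}\ \max_j\ \PP(\Bin(s,p)=j).
\end{equation}
The first values of $b_s$ are $\frac12,\frac49,\frac38,\frac{216}{625},\frac5{16}$, and a closed formula is given in \eqref{eq:b}. Matching upper bounds on $f(k,d)$ were obtained for $k-d=1$ in \cite{RRS}, for $k-d=2$ in \cite{LS,PRRS,RRRSS}, and for $k-d=3$ in \cite{LSV}.

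Less is known about $h_r(k,d)$. Gishboliner, Glock and Sgueglia \cite{GGS} proved that $h_r(k,k-1)=1/2$. Behague, Clemen, Hyde and Morrison \cite{BCHM} proved that $h_2(3,1)=3/4$ and conjectured a formula for $h_2(k,1)$ when $k\ge4$. Deng, Tang and Yang \cite{DTY} refuted this conjecture for large $k$. Very recently Sun \cite{Sun} showed that the discrepancy and existence thresholds of Hamilton $\ell$-cycles agree when $d\ge\ell$, and asked for which parameters they agree in general. Tight cycles have $\ell=k-1$, so for them this result again concerns $d=k-1$. Thus the following problem has remained open, apart from the single case $(k,d,r)=(3,1,2)$.

\begin{prob}\label{prob}
Find $h_r(k,d)$ for $1\le d\le k-2$ and $r\ge2$.
\end{prob}

\subsection{Our results}
We solve Problem~\ref{prob} in all cases, and we begin with the lower bound. The construction behind \eqref{eq:HZ} is as follows. Let $p$ attain $b_{k-d}$, let $j$ be an integer nearest to $kp$, and fix a set $X$ of $\lfloor pn\rfloor$ vertices. Take all $k$-sets $e$ with $|e\cap X|\ne j$. Along a tight Hamilton cycle, $|e\cap X|$ would change by at most one at each step and have average $kp+o(1)$, which is impossible. The next construction uses the colors. For $r=2$ it is due to \cite{BCHM}.

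\begin{defn}\label{def:ex}
Let $rk\mid n$, let $X_2,\dots,X_r\subseteq[n]$ be disjoint sets of size $n/(rk)$, and let $X$ be their union. The $k$-graph $H_{r,k}(n)$ consists of all $k$-sets $e\subseteq[n]$ with $|e\cap X|\ne2$. An edge has color $c\ge2$ if it meets $X$ in a single vertex and that vertex is in $X_c$. All other edges have color $1$.
\end{defn}

By the same averaging, a tight Hamilton cycle of $H_{r,k}(n)$ uses only edges with $|e\cap X|\le1$. It therefore has $k|X_c|=n/r$ edges of each color $c\ge2$, and hence also of color $1$. The minimum vertex degree is attained in $X$, and after division by $\binom{n-1}{k-1}$ it tends to
\[
g_r(k):=1-(k-1)p(1-p)^{k-2},\qquad\text{where } p=\frac{r-1}{rk}.
\]
We make one exception and set $g_2(3):=3/4$. This value is attained by the triples meeting both halves of a balanced bipartition, colored according to the half in which they have two vertices \cite{BTZ,BCHM}. We obtain the following bound.

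\begin{prop}\label{prop:lower}
For all $k\ge3$ and $r\ge2$, we have $h_r(k,1)\ge g_r(k)$.
\end{prop}

Our main theorem says that no other construction does better. Put
\[
\tau=\tau(k,d,r):=\begin{cases} b_{k-d}&\text{if }d\ge2,\\ \min\{b_{k-1},\,1-g_r(k)\}&\text{if }d=1.\end{cases}
\]

\begin{thm}\label{thm:main}
For all $k\ge3$, $1\le d<k$, $r\ge2$ and $\eps>0$, there are $\gamma>0$ and $n_0$ with the following property. If $H$ is an $r$-edge-colored $k$-graph on $n\ge n_0$ vertices with
\[
\delta_d(H)\ge(1-\tau+\eps)\binom{n-d}{k-d},
\]
then $H$ has a tight Hamilton cycle with at least $(1/r+\gamma)n$ edges of one color.
\end{thm}

Hence $h_r(k,d)=1-\tau$. Comparing the two constructions gives the complete list of thresholds.

\begin{thm}\label{thm:values}
Let $k\ge3$, $1\le d<k$ and $r\ge2$. Then $h_r(k,d)=1-b_{k-d}$, except in the following cases, all of which have $d=1$:
\begin{itemize}
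\item $h_2(3,1)=\frac34$, and $h_r(3,1)=\frac{5r^2+2r+2}{9r^2}$ for $r\ge3$;
\item $h_2(4,1)=\frac{365}{512}$, $h_3(4,1)=\frac{47}{72}$ and $h_4(4,1)=\frac{2575}{4096}$;
\item $h_2(5,1)=\frac{1771}{2500}$ and $h_2(6,1)=\frac{175627}{248832}$.
\end{itemize}
These are exactly the cases in which $h_r(k,d)>f(k,d)$.
\end{thm}

The last assertion answers Sun's question for tight cycles. The conjecture of \cite{BCHM} is that $h_2(k,1)=g_2(k)$ for $k\ge4$, so it is true precisely when $k\le6$.

Our starting point is the key idea of Lu, Ma and Xie \cite{LMX}, which also appears in \cite{HLM}: if no local exchange of edges alters the number of edges of any color, then the color of an edge is determined by how it meets a partition of the vertices. For tight cycles this cannot be applied to all of $H$, because a cycle stays inside one tight component. We apply it to a single component, the \emph{core}, and bound the degrees of $H$ by counting the non-edges that surround the core. To find the core we prove an isoperimetric lemma in product spaces.

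Section~\ref{sec:pre} fixes notation and tools. Section~\ref{sec:dom} constructs the core, and Section~\ref{sec:key} treats cores without exchanges. Theorems~\ref{thm:main} and~\ref{thm:values} are proved in Sections~\ref{sec:main} and~\ref{sec:values}, and Section~\ref{sec:end} lists some open questions. Two calculations are deferred to the appendices.

\section{Preliminaries}\label{sec:pre}
Throughout, $s=k-d$ and $\alpha_s=(\frac{s}{s+1})^s$. The sequence $\alpha_s$ decreases to $1/e$. The sequence $b_s$ is non-increasing, since each point probability of $\Bin(s+1,p)$ is a weighted average of two point probabilities of $\Bin(s,p)$.

For $\frac j{s+1}\le p\le\frac{j+1}{s+1}$, the value $j$ is a mode of $\Bin(s,p)$, and its probability is log-concave in $p$. So $b_s$ is attained at some $p=\frac j{s+1}$. There the largest point probability is $y_jy_{s+1-j}/y_{s+1}$, where $y_j=j^j/j!$. The sequence $y_j$ is log-convex, and $j=1$ gives $\alpha_s$. Therefore
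\begin{equation}\label{eq:b}
b_s=\binom{s+1}{j}\frac{j^j(s+1-j)^{s+1-j}}{(s+1)^{s+1}}\quad\text{for } j=\Big\lfloor\frac{s+1}2\Big\rfloor,
\qquad\text{and}\qquad \tau\le b_s\le\alpha_s .
\end{equation}

An \emph{ordered edge} is a $k$-tuple of distinct vertices forming an edge. A \emph{tight walk} is a sequence of vertices in which any $k$ consecutive terms form an ordered edge. Its \emph{length} is the number of terms, and its \emph{multiplicity vector} records how often each vertex occurs. To \emph{wind around} an edge $e$ of a tight walk is to replace one occurrence of $e$ by two consecutive copies of it. This keeps the first and last $k$ terms, adds the indicator vector $\one_e$ to the multiplicity vector, and adds $k$ edges with the color of $e$.

The \emph{color profile} of a multiset of edges lists the number of its edges of each color. The following is a linear version of the good gadgets of \cite{LMX}. As in \cite{GGS}, gadgets will enter a cycle by winding.

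\begin{defn}
A \emph{gadget} in an edge-colored $k$-graph is a pair of multisets of edges which cover each vertex equally often and have different color profiles.
\end{defn}

Besides McDiarmid's bounded differences inequality, the embedding uses three classical results.

\begin{thm}[Erd\H{o}s \cite{Er}]\label{thm:Er}
For all $q,t\in\mathbb N$ and $c>0$ there is $T_0$ such that, if $|V_1|,\dots,|V_q|\ge T_0$, then every subset of $V_1\times\dots\times V_q$ of density at least $c$ contains a product of $t$-element sets.
\end{thm}

\begin{thm}[Daykin and H\"aggkvist \cite{DH}]\label{thm:DH}
If $m\mid n$, then every $n$-vertex $m$-graph with minimum vertex degree at least $(1-\frac1m)\binom{n-1}{m-1}$ has a perfect matching.
\end{thm}

An $m$-tuple of disjoint vertex sets in an $m$-graph is \emph{$\delta$-regular} if the density of crossing edges changes by at most $\delta$ on passing to any subsets of relative size at least $\delta$.

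\begin{thm}[Weak regularity lemma, see \cite{Ch}]\label{thm:reg}
For all $m$ and $\delta>0$ there is $M$ such that in every sufficiently large $m$-graph, all but a $\delta$-fraction of the vertices can be split into between $1/\delta$ and $M$ clusters of equal size, with all but a $\delta$-fraction of the $m$-tuples of clusters $\delta$-regular.
\end{thm}

\section{Dominant components and the core}\label{sec:dom}
In this section a \emph{space} is a product $\Omega=\Omega_1\times\dots\times\Omega_t$ of $t\le s$ finite probability spaces, with product measure $\PP$. Points of measure zero are allowed. Two points are \emph{adjacent} if they differ in exactly one coordinate, and $N(A)$ denotes $A$ together with all its neighbors. The \emph{$p$-cube} is $\{0,1\}^t$ with each coordinate equal to $1$ with probability $p$. Its \emph{layer} $j$ consists of the points with $|x|:=\sum_i x_i=j$.

A \emph{separation} is a pair $(A,B)$ with $N(A)\cap B=\emptyset$. Its \emph{gap} is $1-\PP(A)-\PP(B)$, and it is \emph{thin} if its gap is less than $b_s$. The construction of the core rests on the following lemma.

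\begin{lem}\label{lem:sep}
\begin{itemize}
\item[(A)] The two sides of a thin separation have different measures. We call the side of larger measure \emph{heavy}.
\item[(B)] The heavy side has measure at least $\alpha_s$.
\item[(C)] The heavy sides of two thin separations of the same space intersect.
\end{itemize}
\end{lem}

\subsection{Symmetrization}
We reduce Lemma~\ref{lem:sep} to a statement about the binomial distribution. The reduction is related to Harper's work on vertex isoperimetry in Hamming graphs \cite{Ha}. Varying two coordinates at a time goes back to Hoeffding \cite{Ho}.

A \emph{system} consists of two separations $(A,B)$ and $(A',B')$ of one space, with $A\cap B'=\emptyset$. Its \emph{measure vector} is $(\PP(A),\PP(B),\PP(A'),\PP(B'))$. Let $\mathcal V$ be the set of all measure vectors. A measure vector is affine in the measure on each factor, so by Carath\'eodory's theorem it can be realized with $|\Omega_i|\le5$ for all $i$. Hence $\mathcal V$ is compact. A system is \emph{binomial} if its space is a $p$-cube with $0<p<1$, each of $A,A'$ has the form $\{|x|\ge j\}$, and each of $B,B'$ has the form $\{|x|\le j\}$.

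\begin{lem}\label{lem:sym}
Let $\Phi_1,\Phi_2$ be affine functions on $\mathbb R^4$, and let $\mathcal Y=\{z\in\mathcal V:\Phi_1(z)=c_1,\ \Phi_2(z)\le c_2\}$. Every nonempty set $\mathcal Z$ that is both open and closed in $\mathcal Y$ contains the measure vector of a binomial system.
\end{lem}

\begin{proof}
Let $\mathcal Z_0$ be the set of minimizers of $\Phi_2$ on the compact set $\mathcal Z$. Each of them is a local minimizer of $\Phi_2$ on $\mathcal V\cap\{\Phi_1=c_1\}$. Moreover, a path in $\mathcal V$ that starts in $\mathcal Z_0$, keeps $\Phi_1$ fixed and does not increase $\Phi_2$ stays in $\mathcal Z_0$.

Let $D,D'$ be the complements of $B,B'$. The conditions on a system are
\begin{equation}\label{eq:sys}
N(A)\subseteq D,\qquad N(A')\subseteq D',\qquad A\subseteq D'.
\end{equation}
Call a system \emph{monotone} if the factors are linearly ordered and $A,D,A',D'$ are up-sets. Every measure vector comes from a monotone system. To see this, delete the points of measure zero. Replace $\Omega_i$ by $(0,1]$, and replace each section of the four sets in direction $i$ by the interval $(y,1]$ of the same measure. Only finitely many endpoints occur, so the new factor may be regarded as finite. This preserves inclusions between sections, and it preserves empty and full sections. So it preserves \eqref{eq:sys}, as well as monotonicity in the other directions. Now do this for each $i$ in turn.

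Among the monotone systems with measure vector in $\mathcal Z_0$, choose one that minimizes first $t$, then $\sum_i|\Omega_i|$, and then $|A|+|D|+|A'|+|D'|$. If $|\Omega_i|\ge3$, we can move the measure on $\Omega_i$ along a line, keeping $\Phi_1$ fixed and not increasing $\Phi_2$, until some point has measure zero and can be deleted. Factors with one point can be dropped. Thus $\Omega=\{0,1\}^t$, and $p_i:=\PP(x_i=1)$ lies in $(0,1)$.

Fix $i\ne j$. Each section of our four sets in the directions $i,j$ is empty, full, or one of
\[
U=\{x_i=x_j=1\},\qquad W_1=\{x_i=1\},\qquad W_2=\{x_j=1\},\qquad V=W_1\cup W_2 .
\]
The measure vector is an affine function of the measures $\xi=(u,w_1,w_2,v)$ of these four sets, so we may regard $\Phi_1,\Phi_2$ as affine functions of $\xi\in\mathbb R^4$. Let $\xi_0$ be the current value, and put
\[
E=\{\xi:\Phi_1(\xi)=c_1\},\qquad g(\xi)=\sqrt u+\sqrt{1-v},
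\]
\[
\Delta=\{\xi:\ 0<u\le w_1,w_2\le v<1,\ \ g(\xi)\le1\}.
\]
Every $\xi\in\Delta$ gives a member of $\mathcal V$. Indeed, $g(\xi)\le1$ says that $y^2-(u+v)y+u$ has real roots. They lie in $(0,1)$, and they coincide exactly when $g(\xi)=1$. Taking them as the new $p_i,p_j$ gives $U$ and $V$ the measures $u$ and $v$. After subdividing points of the two factors, replace $W_1,W_2$ by any sets between $U$ and $V$ of measures $w_1,w_2$. Inclusions between sections are preserved. Within a section we still have $N(U)=V$, while the neighborhoods of $W_1,W_2,V$ were already full. So \eqref{eq:sys} still holds.

Next, $\Phi_2$ is not constant on $E$. For $\Phi_1$ is affine in each of $p_i$ and $p_j$, so its level set contains a path from $(p_i,p_j)$ to the boundary of the unit square. If $\Phi_2$ were constant on $E$, then following this path would let us drop a factor.

It follows that the local minimizer $\xi_0$ is not interior to $\Delta$. As $u<w_1,w_2<v$ at $\xi_0$, we get $g(\xi_0)=1$, that is, $p_i=p_j$.

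Suppose that $\Phi_1$ depends on $w_1$ or $w_2$. Then every small change of $(u,v)$ extends to a small change of $\xi$ within $E$. Let $\ell(\xi)=\nabla g(\xi_0)\cdot(\xi-\xi_0)$. Since $g$ is concave, every $\xi$ near $\xi_0$ with $\ell(\xi)\le0$ lies in $\Delta$. By local minimality, $\Phi_2=\Phi_2(\xi_0)-c\ell$ on $E$ for some $c\ge0$, and $c>0$ because $\Phi_2$ is not constant there. Now move $(u,v)$ slightly along the curve $g=1$, staying in $E$. Strict concavity of $g$ in $(u,v)$ gives $\ell>0$, so $\Phi_2$ decreases. This is a contradiction.

Hence $\Phi_1$ does not depend on $w_1,w_2$, and by local minimality neither does $\Phi_2$. We may therefore lower $w_1$ and $w_2$ to $u$ without leaving $\mathcal Z_0$. This replaces every section $W_1$ or $W_2$ by $U$ and gives a monotone system on the same cube. By our choice of system, no such section occurs. So all four sets are invariant under exchanging $i$ and $j$. As $i,j$ were arbitrary, the system is binomial.
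\end{proof}

\subsection{Proof of Lemma~\ref{lem:sep}}
We need the following estimate, which is proved in Appendix~\ref{app:bin}.

\begin{lem}\label{lem:bin}
Let $0\le i<t$ and $\frac{i+1}{t+1}\le p<1$, and let $X=\Bin(t,p)$. Then $\PP(X>i)>\PP(X<i)$ and $\PP(X>i)\ge\alpha_t$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:sep}]
First consider a thin separation $(A,B)$ in a binomial system, and fix a layer of largest measure. This layer has measure at least $b_t\ge b_s$, so it lies in $A$ or in $B$. Suppose that it lies in $A$ and that $A\ne\Omega$. Then $A=\{|x|>i\}$ with $p\ge\frac{i+1}{t+1}$, and $B\subseteq\{|x|<i\}$. Lemma~\ref{lem:bin} gives $\PP(A)>\PP(B)$ and $\PP(A)\ge\alpha_s$. Both are clear if $A=\Omega$, and the case of $B$ is symmetric. Thus
\begin{equation}\label{eq:mode}
\text{the side containing this layer is strictly larger, and has measure at least }\alpha_s.
\end{equation}

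Now we apply Lemma~\ref{lem:sym} three times. Each time $\Phi_2$ is the gap of $(A,B)$, and $c_1,c_2$ are the values of $\Phi_1,\Phi_2$ at a supposed counterexample. A single separation is viewed as a system by taking it twice.

For (A), take $\Phi_1=\PP(A)-\PP(B)$ and $\mathcal Z=\mathcal Y$. For (B), take $\Phi_1=\PP(A)$, and let $\mathcal Z$ be the part of $\mathcal Y$ where $A$ is heavy. This set is open and closed by (A). For (C), name the two disjoint heavy sides $A$ and $B'$. Let $\Phi_1$ be the gap of $(A',B')$, and let $\mathcal Z$ be the part of $\mathcal Y$ where $A$ and $B'$ are heavy, which is again open and closed. In each case we obtain a binomial counterexample, contrary to \eqref{eq:mode}.
\end{proof}

\subsection{Dominant components}
The \emph{components} of a set $G\subseteq\Omega$ are its connected components under adjacency.

\begin{lem}\label{lem:dom}
Let $\mu$ be a probability measure on a finite set $V$, and let $G\subseteq V^s$ satisfy $\PP(G)>1-b_s$, where $\PP=\mu^s$.
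\begin{itemize}
\item[(A)] Some component $A(G)$, called \emph{dominant}, has more than half of the measure of $G$, and $\PP(A(G))\ge\alpha_s$. This also holds if the factors carry different measures. The dominant component does not change when these measures vary continuously with $\PP(G)>1-b_s$.
\item[(B)] If also $\PP(G')>1-b_s$, then $A(G)\cap A(G')\ne\emptyset$.
\item[(C)] If $z:V\to[0,\infty)$ has mean at most $1$, then $\sum_iz(x_i)<s+1$ for some $x\in A(G)$.
\item[(D)] Let $X\subseteq V$ have measure $p\in(0,1)$. Suppose that for each point of $A(G)$, the number of its coordinates in $X$ belongs to a set $J$. Then the layers of the $p$-cube $\{0,1\}^s$ indexed by $J$ contain a set $A$ of measure at least $\alpha_s$, such that $N(A)\setminus A$ has measure at most $1-\PP(G)$.
\end{itemize}
\end{lem}

\begin{proof}
For a component $C$, the pair $(C,G\setminus C)$ is a thin separation. By Lemma~\ref{lem:sep}(A), its heavy side is unchanged by any continuous variation with $\PP(G)>1-b_s$. Move the factor measures one at a time, linearly, to point masses without decreasing $\PP(G)$. The final point lies in $G$. Its component is heavy at the end, and so it was heavy at the start. Now (A) and (B) follow from Lemma~\ref{lem:sep}.

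Given a function $z$ on $V$, we may instead move each factor measure to a vertex of the polytope of probability measures with the same mean of $z$, again without decreasing $\PP(G)$. Such a vertex is supported on one point, or on two points with different values of $z$. Taking $z=\one_X$ and restricting to the supports proves (D).

Suppose that (C) fails. Make this reduction, restrict to the supports, and drop the factors with one point. We obtain a thin separation $(A,B)$ of some $\{0,1\}^t$ with $A$ heavy. In coordinate $i$, let $z$ minus its mean equal $-\ell_i$ at $0$ and $h_i$ at $1$. Then $0<\ell_i\le1$ and $\ell_i\PP(x_i=0)=h_i\PP(x_i=1)$. Write $h(x)=\sum_{x_i=1}h_i$ and $\ell(x)=\sum_{x_i=0}\ell_i$. Our assumption gives
\[
h(x)\ge\ell(x)+1\qquad\text{for all }x\in A.
\]
Let each $x\in A$ distribute its measure among its lower neighbors, giving the share $h_i/h(x)$ to the neighbor $y$ in direction $i$. As $h(x)\ge\ell(x)+\ell_i=\ell(y)$, this neighbor receives
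\[
\PP(x)\frac{h_i}{h(x)}=\PP(y)\frac{\ell_i}{h(x)}\le\PP(y)\frac{\ell_i}{\ell(y)} .
\]
So each point $y$ receives at most $\PP(y)$ in total, and the points of $B$ receive nothing. Let $M$ be the complement of $A\cup B$, and let subscripts denote intersections with layers. We have shown that $\PP(A_j)\le\PP(A_{j-1})+\PP(M_{j-1})$. Since $A_0=\emptyset$, it follows that $\PP(A_j)\le\sum_{i<j}\PP(M_i)$.

For $0\le j\le t$, put $A^j=A\cap\{|x|>j\}$ and $B^j=B\cup\{|x|<j\}$. This is a separation with gap $\PP(A_j)+\sum_{i\ge j}\PP(M_i)\le\PP(M)$, so it is thin. The set $A^0=A$ is heavy and $A^t=\emptyset$ is not. Hence $A^j$ and $B^{j+1}$ are both heavy for some $j$. They are disjoint, which contradicts Lemma~\ref{lem:sep}(C).
\end{proof}

\subsection{The core}
Following \cite{CM,LS,RRRSS}, we build a tight component from the largest components of the links. Let $R$ be a $k$-graph on a set $V$ of at least $k$ vertices, and let $\mu$ be a probability measure on $V$. A \emph{root} is a $d$-tuple $S$ of distinct vertices. Its \emph{link} $L(S)$ is the set of all $x\in V^s$ such that $(S,x)$ is an ordered edge. Put
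\[
\df(R,\mu)=\max_S\big(1-\mu^s(L(S))\big).
\]
When $\df(R,\mu)<b_s$, we write $A_S$ for the dominant component of $L(S)$. A \emph{$\mu$-matching} is a probability distribution $\omega$ on edges with $\sum_{e\ni v}\omega(e)=k\mu(v)$ for all $v$.

\begin{lem}\label{lem:core}
Let $\df(R,\mu)<b_s$. There is a set of edges $K=K(R,\mu)$, called the \emph{core}, whose orderings form one component of the set of ordered edges in $V^k$, and this component contains $\{S\}\times A_S$ for every root $S$. It has the following properties.
\begin{itemize}
\item[(A)] Any two ordered edges of $K$ are the two ends of a tight walk in $K$ that contains every edge of $K$, has length at least $2k$, and has any prescribed length modulo $k$.
\item[(B)] For distinct $u,v\in V$, there are $e,e'\in K$ with $\one_e-\one_{e'}=\one_u-\one_v$.
\item[(C)] If $\mu$ is uniform, $\df(R,\mu)\le b_s-\eps$, and $|V|$ is large in terms of $k$ and $\eps$, then there is a $\mu$-matching whose support is exactly $K$.
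\end{itemize}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:dom}(B), any two of the sets $A_S$ intersect. One can pass between any two roots by changing one entry at a time, so all the sets $\{S\}\times A_S$ lie in one component $C$.

Permutations of the $k$ coordinates permute the components. Those of the first $d$ coordinates fix $C$, since $L(S)$ does not depend on the order of $S$. Those of the last $s$ coordinates fix $C$, since $A_S$ is unique. Now fix distinct vertices in the first $d-1$ coordinates. Among the ordered edges with this beginning, $C$ contains more than half of the $\mu^{s+1}$-measure. So $C$ meets its image under the exchange of coordinates $d$ and $d+1$. Thus all permutations fix $C$, and $C$ is the set of orderings of a set $K$ of edges.

If $x,y\in C$ are equal or adjacent, then their concatenation is a tight walk. Also, a walk ending in $(x_1,\dots,x_k)$ can be extended by the single term $x_1$. These two operations give (A). For (B), take a common point of $A_S$ and $A_{S'}$, where $S'$ arises from $S$ by replacing $u$ with $v$.

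For (C), it suffices to show that $\mu$ is interior to the cone generated by $\{\one_e:e\in K\}$. If not, there is a nonzero $y:V\to\mathbb R$ with mean at most $0$ and with $\sum_{v\in e}y(v)\ge0$ for all $e\in K$. Scale $y$ so that its minimum is $y(v_0)=-1$, and put $z=y+1$ and $m=|V|$. Let $S$ consist of $d$ vertices with the smallest values of $z$, including $v_0$. Each of them has $z\le m/(m-d)$.

Move a fraction $\eps/k$ of the measure $\mu$ to $v_0$. By Lemma~\ref{lem:dom}(A) this does not change $A_S$, and the mean of $z$ becomes at most $1-\eps/k$. Lemma~\ref{lem:dom}(C) now gives an edge $e\in K$ with
\[
\sum_{v\in e}z(v)<(d-1)\frac m{m-d}+(s+1)\Big(1-\frac\eps k\Big)<k,
\]
a contradiction.
\end{proof}

\section{Extremal structure of the core}\label{sec:key}
The next lemma is the only step of the upper bound in which $g_r(k)$ plays a role.

\begin{lem}\label{lem:key}
For all $k,d,r$ and $\eps>0$ there is $\eta>0$ with the following property. Let $R$ be an $r$-edge-colored $k$-graph with $\df(R,\mu)\le\tau-\eps$ and $\mu(v)\le\eta$ for all $v$. Suppose that $K(R,\mu)$ has a $\mu$-matching in which the weight of each color is within $\eta$ of $1/r$. Then $K(R,\mu)$ contains a gadget.
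\end{lem}

One case needs the following estimate, which is proved in Appendix~\ref{app:two}.

\begin{lem}\label{lem:two}
Let $1\le a\le s/2$ be an integer and $p=\frac{2a+1}{2s+2}$. If $A$ lies in the layers $a$ and $a+1$ of the $p$-cube $\{0,1\}^s$ and $\PP(A)\ge\alpha_s$, then $\PP(N(A)\setminus A)\ge\tau(s+1,1,2)$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $V=V(R)$, and suppose that $K=K(R,\mu)$ has no gadget. Let $\chi_c(e)$ be $1$ if $e$ has color $c$, and $0$ otherwise. Every rational linear relation among the vectors $\one_e$, $e\in K$, is then satisfied by the numbers $\chi_c(e)$. So there are functions $\psi_c:V\to\mathbb Q$ with $\chi_c(e)=\sum_{v\in e}\psi_c(v)$ on $K$. By Lemma~\ref{lem:core}(B),
\begin{equation}\label{eq:diff}
\big(\psi_c(u)-\psi_c(v)\big)_{c\in[r]}\ \text{ is zero or a difference of two standard basis vectors.}
\end{equation}
All colors occur in $K$, so $\psi_c$ is not constant. It therefore takes exactly two values, which differ by $1$. Let $X_c$ be the set where it takes the larger one. There is an integer $0\le a_c\le k-1$ with
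\begin{equation}\label{eq:lin}
|e\cap X_c|=a_c+\chi_c(e)\qquad\text{for all }e\in K.
\end{equation}
Averaging over the $\mu$-matching shows that $k\mu(X_c)$ is within $\eta$ of $a_c+1/r$.

Suppose that $d\ge2$. As $\eta$ is small, there are roots $S$ in $X_1$ and $S'$ in $V\setminus X_1$. A common point of $A_S$ and $A_{S'}$ gives two edges of $K$ whose intersections with $X_1$ differ in size by $d$. This contradicts \eqref{eq:lin}.

From now on $d=1$ and $s=k-1$. By \eqref{eq:diff}, the sets $I(v)=\{c:v\in X_c\}$ have a common size $i$, and any two of them share at least $i-1$ elements. Such sets either all contain one $(i-1)$-set or all lie in one $(i+1)$-set. Their intersection is empty and their union is $[r]$, so $i=1$ or $i=r-1$. Thus $K$ has one of the two structures found in \cite{HLM,LMX}:
\begin{itemize}
\item[(I)] the sets $X_c$ partition $V$, and $\sum_ca_c=k-1$;
\item[(II)] $r\ge3$, the sets $V\setminus X_c$ partition $V$, and $\sum_c(k-a_c)=k+1$.
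\end{itemize}
Rescale $\mu$ on the parts so that $k\mu(X_c)=a_c+1/r$ for all $c$. As $\eta$ is small, we still have $\df(R,\mu)<\tau$, and by Lemma~\ref{lem:dom}(A) the sets $A_v$ are unchanged. The following four cases cover all possibilities.

\medskip\noindent\emph{Case 1: $a_c=k-1$ for some $c$.}
The set $X=V\setminus X_c$ has measure $p=\frac{r-1}{rk}$ and meets each edge of $K$ at most once. For $v\in X$, apply Lemma~\ref{lem:dom}(D) to $L(v)$ with $J=\{0\}$. It gives $\df(R,\mu)\ge sp(1-p)^{s-1}\ge1-g_r(k)\ge\tau$, a contradiction.

\medskip\noindent\emph{Case 2: (I) holds, some $a_i$ is zero, and at least two of the $a_c$ are positive.}
Let $v\in X_i$. Every edge of $K$ through $v$ has color $i$, so every point of $A_v$ has exactly $a_c$ coordinates in $X_c$ for each $c$. Since $A_v$ is connected, it lies in a single product $X_{c_1}\times\dots\times X_{c_s}$. Two different parts occur in this product, so $\mu^s(A_v)\le1/4<\alpha_s$. This contradicts Lemma~\ref{lem:dom}(A).

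\medskip\noindent\emph{Case 3: $r\ge3$, and either (I) holds with all $a_c\ge1$, or (II) holds with all $k-a_c\ge2$.}
Under (I) we also have $k-a_c\ge3$, and under (II) we also have $a_c\ge3$. In both cases, $Y=\Bin(k,\mu(X_c))$ satisfies
\[
\frac{\PP(Y=a_c-1)}{\PP(Y=a_c)}=\frac{a_c}{a_c+1/r}\cdot\frac{k-a_c-1/r}{k-a_c+1}\ge\min\Big\{\frac34\cdot\frac23,\ \frac9{10}\cdot\frac59\Big\}=\frac12 .
\]
Let $C\subseteq V^k$ be the set of ordered edges of $K$, and let $C_c$ consist of those whose color is not $c$. Let $M_c$ be the set of tuples obtained from $C_c$ by replacing one entry in $X_c$ by a vertex outside $X_c$.

Take a random tuple conditioned on having $a_c$ entries in $X_c$, and resample a random one of these entries from $\mu$ conditioned on $V\setminus X_c$. The result is a random tuple conditioned on having $a_c-1$ entries in $X_c$. Hence $\mu^k(M_c)\ge\frac12\mu^k(C_c)$.

The tuples in $M_c$ are adjacent to $C$ and violate \eqref{eq:lin}, so they are not ordered edges of $R$. The sets $M_c$ are disjoint, because for $c'\ne c$ the replacement does not decrease the number of entries in $X_{c'}$. Averaging over the first coordinate gives
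\[
\df(R,\mu)\ge\sum_c\mu^k(M_c)\ge\frac{r-1}2\mu^k(C)\ge\alpha_s\ge\tau,
\]
a contradiction.

\medskip\noindent\emph{Case 4: $r=2$ and $a_1,a_2\ge1$.}
We may assume that $a_1\le s/2$. For $v\in X_2$, apply Lemma~\ref{lem:dom}(D) to $L(v)$ with $X=X_1$ and $J=\{a_1,a_1+1\}$. Lemma~\ref{lem:two} gives $\df(R,\mu)\ge\tau$, a final contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
We cover almost all vertices by blow-ups of small subgraphs, a method developed by Lang \cite{La} and by Lang and Sanhueza-Matamala \cite{LS2}. Then we join the blow-ups by short paths. If the blow-ups do not already provide a discrepancy, each joining path will carry a gadget.

We replace $\eps$ by $5\eps$ in the hypothesis. Let $\eta$ be given by Lemma~\ref{lem:key}, and choose constants
\[
1/n\ll\delta\ll1/T\ll\theta\ll1/t\ll1/q\ll1/m\ll\eta,\eps,1/k,1/r,
\]
each sufficiently small in terms of those to its right. Let $V=V(H)$. Write $\lambda_Q$ for the uniform measure on $Q\subseteq V$, and $\lambda=\lambda_V$. Then $\df(H,\lambda)\le\tau-4\eps$.

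We use the following sampling estimate twice. Let $Z_1,\dots,Z_l$ be independent and identically distributed nonempty vertex sets, where $l\ge m$. Put $\mu=\frac1l\sum_j\lambda_{Z_j}$ and $\nu=\mathbb E\mu$. Condition on at most $k$ of the sets, and then fix $F:V^i\to[0,1]$ with $i\le k$. The expectation of $\mu^i(F)$ is $\nu^i(F)+O(k^2/l)$, and changing one set changes $\mu^i(F)$ by at most $k/l$. McDiarmid's inequality gives
\begin{equation}\label{eq:sample}
\PP\big(|\mu^i(F)-\nu^i(F)|>\eps/2\big)\le2\exp\big(-\eps^2l/(8k^2)\big).
\end{equation}

Call an $m$-set $Q$ \emph{typical} if $(\lambda_Q^i\times\lambda^{s-i})(L(S))\ge1-\tau+3\eps$ for all roots $S$ in $Q$ and all $0\le i\le s$. A \emph{tile} consists of $m$ disjoint classes of $T$ vertices each, such that all transversals are typical and induce the same colored $k$-graph when vertices are labeled by their classes. We call this $k$-graph the \emph{pattern} of the tile.

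\begin{claim}\label{cl:tile}
All but at most $n/(2mT)$ vertices can be covered by disjoint tiles.
\end{claim}

\begin{proof}
Apply \eqref{eq:sample} to $m$ random vertices, conditioning on the first of them and on a root. A union bound shows that for every vertex $v$, all but a $1/m^2$-fraction of the $m$-sets containing $v$ are typical.

Apply Theorem~\ref{thm:reg} to the $m$-graph of typical sets. For each cluster, at most a $3/m^2$-fraction of the $m$-tuples of clusters containing it have density below $1/2$. Discard the clusters for which more than a $\sqrt\delta$-fraction of these tuples are irregular; they form at most a $\sqrt\delta$-fraction of all clusters. Discard fewer than $m$ further clusters to ensure divisibility. By Theorem~\ref{thm:DH}, the remaining clusters split into $\delta$-regular $m$-tuples of density at least $1/2$.

In each such tuple we remove tiles greedily. While a $\delta$-fraction of each cluster is left, at least a third of the remaining transversals are typical. Theorem~\ref{thm:Er}, applied to the most common pattern among them, then yields another tile. In the end $O(m\sqrt\delta\,n)$ vertices are uncovered.
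\end{proof}

Number the tiles $1,\dots,N$. Then $N\ge n/(2mT)$, so at most $N$ vertices are uncovered. Let $K_j$ be the core of the pattern of tile $j$ with respect to the uniform measure. Fix an ordered edge $e_j$ of $K_j$ and a distribution $\omega_j$ as in Lemma~\ref{lem:core}(C), both depending only on the pattern. Let $\rho_j(c)$ be the weight of color $c$ in $\omega_j$, and put $\bar\rho=\frac1N\sum_j\rho_j$. We call the tiling \emph{balanced} if $|\bar\rho(c)-1/r|\le\eta/2$ for all $c$.

\begin{claim}\label{cl:fill}
Delete at most $\theta T$ vertices from tile $j$, and choose two disjoint copies of $e_j$ in what remains. These copies are the ends of a tight path through exactly the remaining vertices, which has at least $(\rho_j(c)-\frac\eta{4r})mT$ edges of each color $c$.
\end{claim}

\begin{proof}
Let $x\in\mathbb Z^m$ list the sizes of the remaining classes. By Lemma~\ref{lem:core}(A), there is a tight walk from $e_j$ to $e_j$ through all edges of $K_j$, whose length is at least $2k$, bounded in terms of $m$, and congruent to $\sum_ix_i$ modulo $k$. Let $y$ be its multiplicity vector. The vector
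\[
x-y-\sum_{e\in K_j}\big\lfloor mT\omega_j(e)/k\big\rfloor\one_e
\]
has entries $O_m(\theta T)$, and their sum is divisible by $k$. By Lemma~\ref{lem:core}(B), it is an integer combination of the vectors $\one_e$ with coefficients $O_m(\theta T)$. Hence $x=y+\sum_en_e\one_e$ with integers $n_e=mT\omega_j(e)/k+O_m(\theta T)$. These are positive, since $\omega_j(e)>0$ and $\theta\ll1/m$. Wind $n_e$ times around each edge $e$, and assign distinct vertices of the tile to the terms of the resulting walk, using the given copies at the ends.
\end{proof}

We now construct disjoint tight paths $P_1,\dots,P_N$ in turn. The path $P_j$ will start with a copy of $e_j$ in tile $j$ and end with a copy of $e_{j+1}$ in tile $j+1$, with indices modulo $N$. Assign each uncovered vertex to its own index $j$. Call a tile \emph{crowded} if the earlier paths use at least $\theta T/2$ of its vertices.

\begin{claim}\label{cl:join}
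We can choose $P_j$ so that it consists of the uncovered vertex assigned to $j$, if there is one, and at most $mt$ vertices from each of tile $j$, tile $j+1$ and $q$ other tiles that are not crowded. If the tiling is balanced, then $P_j$ has two versions with the same vertex set, the same ordered end edges and different color profiles.
\end{claim}

\begin{proof}
As long as the paths are chosen in this way, each tile loses at most $\theta T/2+3mt\le\theta T$ vertices, and at most $2(q+2)mtN/(\theta T)\le\theta N$ tiles are crowded. Let $v$ be the vertex assigned to $j$. If there is none, ignore all references to $v$ below.

Choose $q$ tiles independently and uniformly at random, and take a random transversal of each, say $Q_1,\dots,Q_q$. Let $Q_0$ and $Q_{q+1}$ be random transversals of tiles $j$ and $j+1$. Put $W=Q_0\cup\dots\cup Q_{q+1}$ and $\mu=\frac1q\sum_{l=1}^q\lambda_{Q_l}$. With probability at least $1/2$, all of the following hold.
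\begin{itemize}
\item[(i)] The $q+2$ tiles are distinct, the $q$ random tiles are not crowded, and $W$ avoids the earlier paths.
\item[(ii)] $\mu^s(L(S))\ge1-\tau+2\eps$ for every root $S$ in $W\cup\{v\}$.
\item[(iii)] $(\lambda_{Q_l}^i\times\mu^{s-i})(L(S))\ge1-\tau+2\eps$ for all $l$, all roots $S$ in $Q_l$ and all $0\le i\le s$.
\item[(iv)] The average of the vectors $\rho$ of the $q$ random tiles is within $\eta/2$ of $\bar\rho$ in each coordinate.
\end{itemize}
Indeed, (i) fails with probability $O(q\theta)$. The measure $\mathbb E\mu$ is uniform on the covered vertices, so it is within $1/T$ of $\lambda$ in total variation. Thus (ii) and (iii) follow from the degree condition, typicality, \eqref{eq:sample} and a union bound over $O_m(q^d)$ events. Chebyshev's inequality gives (iv).

Fix the $q$ tiles so that the conditional probability of (i)--(iv) is at least $1/2$. By Theorem~\ref{thm:Er}, there are $t$-element subsets of the $(q+2)m$ classes such that every transversal $W$ of them satisfies (i)--(iv), and the labeled colored $k$-graph $H[W\cup\{v\}]$ is always the same. Fix one such $W$, and let $K=K(H[W],\mu)$.

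The core of each $H[Q_l]$ lies in $K$. To see this, take a root $S$ in $Q_l$. The dominant component of its link in $H[Q_l]$ lies in the dominant component of its link in $H[W]$ with respect to $\lambda_{Q_l}$. By (iii) and Lemma~\ref{lem:dom}(A), the latter does not change as $\lambda_{Q_l}$ moves linearly to $\mu$. So the two cores share an edge, and the inclusion follows by connectivity.

Lemma~\ref{lem:core}(A) therefore gives a tight walk through all edges of $K$, from the copy of $e_j$ in $Q_0$ to the copy of $e_{j+1}$ in $Q_{q+1}$. To insert $v$, take any root $(S_0,u)$ in $W$. The set $A_{(S_0,u)}$ has measure at least $\alpha_s\ge\tau$, so by (ii) it contains a point $x$ of $L((S_0,v))$. Wind twice around the edge $(S_0,u,x)$, and replace $u$ by $v$ in the middle one of the three copies. The result is a tight walk with the same ends, which still contains every edge of $K$.

Suppose that the tiling is balanced. The average of the chosen distributions $\omega$ on $Q_1,\dots,Q_q$ is a $\mu$-matching in $K$. By (iv), it gives each color a weight within $\eta$ of $1/r$. So $K$ has a gadget by Lemma~\ref{lem:key}. Winding around the edges of one or the other of its two multisets gives two walks with the same ends and multiplicity vector, but with different color profiles.

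Up to isomorphism, the number of possibilities for the colored $k$-graph and the measure is bounded in terms of $m$ and $q$. Hence the walks can be chosen with length at most $t$. Assigning distinct vertices of the $t$-element subsets to their terms turns them into the required paths.
\end{proof}

In tile $j$, delete the vertices of all the paths, except the last $k$ vertices of $P_{j-1}$ and the first $k$ vertices of $P_j$. Join these two copies of $e_j$ by Claim~\ref{cl:fill}. Together with $P_1,\dots,P_N$, the new paths form a tight Hamilton cycle.

If the tiling is not balanced, then $\bar\rho(c)\ge\frac1r+\frac\eta{2r}$ for some $c$. The cycle then has at least $(\frac1r+\frac\eta{4r})mTN\ge(\frac1r+\frac\eta{8r})n$ edges of color $c$.

If the tiling is balanced, then there is a color $c$ whose count differs between the two versions of at least $N/r$ of the paths. The versions can be chosen independently, so there are two tight Hamilton cycles whose numbers of edges of color $c$ differ by at least $N/r$. In one of them this number differs from $n/r$ by at least $N/(2r)$, and so some color occurs at least $n/r+N/(2r^2)$ times. In both cases the theorem holds with $\gamma=1/(4r^2mT)$. \qed

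\section{Proof of Theorem~\ref{thm:values}}\label{sec:values}
By \eqref{eq:HZ}, Proposition~\ref{prop:lower} and Theorem~\ref{thm:main}, we have $h_r(k,d)=1-\tau$. It remains to decide when $\beta_r(k):=1-g_r(k)$ is less than $b_{k-1}$. For fixed $k$, the number $\beta_r(k)$ increases strictly with $r$ and tends to $\alpha_{k-1}$. Since $\alpha_2=b_2$, every $r$ is exceptional when $k=3$. Table~\ref{tab:1} settles $4\le k\le7$. For $k\ge8$ we have
\[
\beta_2(k)=\frac{k-1}{2k-1}\Big(1-\frac1{2k}\Big)^{k-1}\ge\frac7{15}e^{-1/2}>\frac{35}{128}=b_7\ge b_{k-1}.
\]

\begin{table}[ht]
\centering
\begin{tabular}{c|c|cccc}
\toprule
$k$&$b_{k-1}$&$\beta_2(k)$&$\beta_3(k)$&$\beta_4(k)$&$\beta_5(k)$\\
\midrule
4&0.3750&\textbf{0.2871}&\textbf{0.3472}&\textb{0.3713}&0.3840\\
5&0.3456&\textbf{0.2916}&0.3472&&\\
6&0.3125&\textbf{0.2942}&0.3468&&\\
7&0.2938&0.2959&&&\\
\bottomrule
\end{tabular}
\caption{Rounded values of $\beta_r(k)$. Those below $b_{k-1}$ are in bold.}\label{tab:1}
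\end{table}

The listed fractions are the corresponding values of $g_r(k)$. Finally, the infimum of $h_r(k,d)$ over $r$ is $1-b_{k-d}$. So by \eqref{eq:HZ}, the inequality $h_r(k,d)>f(k,d)$ holds exactly when $\tau<b_{k-d}$. \qed

\section{Concluding remarks}\label{sec:end}
We have determined $h_r(k,d)$ for all $k\ge3$, $1\le d<k$ and $r\ge2$. Some related questions are left open.
\begin{itemize}
\item Sun's question remains open in general for Hamilton $\ell$-cycles with $d<\ell<k-1$. The derivation of \eqref{eq:lin} uses only linear algebra and Lemma~\ref{lem:core}(B), so a natural first step is to find an analogue of the core for these cycles.
\item Our constant $\gamma$ is very small. For perfect matchings \cite{LMX}, and for $\ell$-cycles with $d\ge\ell$ \cite{Sun}, one can take $\gamma$ linear in $\eps$. We do not know whether this is possible in Theorem~\ref{thm:main}.
\item It would be interesting to have a stability theorem for the exceptional cases of Theorem~\ref{thm:values}. It would have to leave the colors outside the core unrestricted, since the edges of $H_{r,k}(n)$ with at least three vertices in $X$ lie in no tight Hamilton cycle.
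\end{itemize}

\appendix
\section{Proof of Lemma~\ref{lem:bin}}\label{app:bin}
Write $\pi_j=\PP(X=j)$. The first inequality is clear for $i=0$, so let $i\ge1$. Put $D_u=\pi_{i+u}-\pi_{i-u}$ for $u\ge1$, and $R_u=\pi_{i+u}/\pi_{i-u}$ for $0\le u\le\min\{i,t-i\}$. The bound on $p$ gives $\pi_{i+1}\ge\pi_i>\pi_{i-1}$, so $R_1>R_0=1$. Moreover,
\[
\frac{R_{u+1}}{R_u}=\Big(\frac p{1-p}\Big)^2\cdot\frac{(t-i+\frac12)^2-(u+\frac12)^2}{(i+\frac12)^2-(u+\frac12)^2}.
\]
If $i\le t/2$, this ratio is non-decreasing in $u$. Then $D_1>0$ and all $D_u\ge0$. If $i>t/2$, the ratio is decreasing. Then there is $u_0\ge1$ with $D_u>0$ for $u\le u_0$ and $D_u\le0$ for $u>u_0$, and hence
\[
u_0\sum_uD_u\ge\sum_uuD_u=tp-i>0.
\]
In both cases $\sum_uD_u>0$, as required.

For the second inequality we use Gr\"unbaum's theorem \cite{Gr}: a closed half-space containing the centroid of a $t$-dimensional convex body contains at least an $\alpha_t$-fraction of its volume. The order statistics $y_1\le\dots\le y_t$ of $t$ independent uniform points of $[0,1]$ form a uniform point of a simplex with centroid $(1,\dots,t)/(t+1)$. Now $\PP(X>i)=\PP(y_{i+1}\le p)$, and the half-space $\{y_{i+1}\le p\}$ contains the centroid. \qed

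\section{Proof of Lemma~\ref{lem:two}}\label{app:two}
Write $\tau=\tau(s+1,1,2)$. Then $\tau=1/4$ for $s=2$, and $\tau<0.295$ for $s\ge3$ by Table~\ref{tab:1}. Let $\pi_j$ be the measure of layer $j$, and note that $a$ is a mode. Put
\[
\partial=\PP(N(A)\setminus A),\qquad \Sigma=\pi_a+\pi_{a+1},\qquad\Lambda=\pi_{a-1}+\pi_{a+2}.
\]
Let $A$ occupy the fractions $u$ and $v$ of the layers $a$ and $a+1$. Then $w:=\max\{u,v\}\ge w_0:=\alpha_s/\Sigma$.

Tanner's inequality \cite{Ta} concerns a biregular bipartite graph with normalized second singular value $\sigma$. It says that a fraction $x$ of one side has at least a fraction $x/(\sigma^2+(1-\sigma^2)x)$ of the other side as neighbors. For the graph between layers $j$ and $j+1$, the nonzero squared singular values are the numbers $(j+1-i)(s-j-i)$ with $0\le i\le\min\{j,s-j-1\}$. So $1-\sigma^2=\frac{s}{(j+1)(s-j)}$. Setting
\[
\kappa=\frac{s}{\lfloor(s+1)^2/4\rfloor},\qquad\varphi(x)=\frac{x}{1-\kappa(1-x)},\qquad \varphi(0)=0,
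\]
we obtain
\begin{equation}\label{eq:four}
\partial\ge\pi_{a-1}\varphi(u)+\pi_a(\varphi(v)-u)^++\pi_{a+1}(\varphi(u)-v)^++\pi_{a+2}\varphi(v).
\end{equation}
The function $\varphi$ is non-decreasing and concave on $[0,1]$, and $\varphi(x)-x=\kappa\varphi(x)(1-x)\ge0$.

\medskip\noindent\emph{Case 1: $a=1$.}
If $u=0$, then $\partial\ge\pi_1v\ge\PP(A)\ge\tau$. Otherwise $N(A)$ contains the single point of layer $0$, so the first term of \eqref{eq:four} may be replaced by $\pi_0$. Whichever of $u,v$ equals $w$, this gives
\[
\partial\ge\pi_0+\pi_3w+\pi_2\kappa\varphi(w)(1-w).
\]
For $s=2$ we are done, as $\pi_0=1/4$. For $3\le s\le6$, we have $\kappa\ge1/2$, and $w_0\ge3/5$ by Table~\ref{tab:2} (with equality for $s=3$). Hence $\kappa\varphi(w)\ge\frac38>\frac{s-2}{2s-1}=\pi_3/\pi_2$, and $\partial\ge\pi_0+\pi_3>0.295$. For $s\ge7$, we have $\pi_2/\pi_1\ge\frac9{13}$, $\pi_3/\pi_2\ge\frac5{13}$ and $\pi_0=(1-\frac3{2s+2})^s\ge e^{-3/2}$. Therefore
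\[
\partial\ge\pi_0+\frac{\pi_3}{\Sigma}\alpha_s\ge e^{-3/2}+\frac{45}{286e}>0.28>b_7\ge\tau .
\]

\noindent\emph{Case 2: $a\ge2$ and $s\ge9$.}
Using only $\varphi(x)\ge x$, inequality \eqref{eq:four} gives $\partial\ge\Lambda w\ge\alpha_s\Lambda/\Sigma$. With $c=s-a$, we have $\Lambda/\Sigma=(x+yz)/(1+y)$, where
\[
x=\frac{a(2c+1)}{(2a+1)(c+1)},\qquad y=\frac{(2a+1)c}{(a+1)(2c+1)},\qquad z=\frac{(2a+1)(c-1)}{(a+2)(2c+1)}.
\]
Both $x$ and $z$ increase with $a$ and $c$. If $a=2$, then $c\ge7$, so $x\ge\frac34$, $z\ge\frac12$ and $y\le\frac56$. If $a\ge3$, then $c\ge5$, so $x\ge\frac{11}{14}$, $z\ge\frac{28}{55}$ and $y\le1$. In both cases $\Lambda/\Sigma\ge\frac7{11}$. This suffices, because
\[
\tfrac7{11}\alpha_9>0.2465>b_9=\tfrac{63}{256},\qquad \tfrac7{11}\alpha_{10}>0.24>b_{10},\qquad \tfrac7{11e}>0.23>b_{11}=\tfrac{231}{1024}.
\]

\noindent\emph{Case 3: $a\ge2$ and $s\le8$.}
If $u=w$, drop the second term of \eqref{eq:four}; what remains is concave in $v\in[0,w]$. If $v=w$, drop the third term; what remains is concave in $u\in[0,w]$. Evaluating at the endpoints gives
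\[
\partial\ge\min\big\{(\pi_{a-1}+\pi_{a+1})\varphi(w),\ (\pi_a+\pi_{a+2})\varphi(w),\ F(w)\big\},
\]
where $F(w)=\Lambda\varphi(w)+\pi_{a+1}(\varphi(w)-w)$. By Table~\ref{tab:2}, the first two expressions exceed $0.38\cdot0.8>0.295$. Since $F$ is concave, the table also gives $F(w)\ge\min\{F(w_0),\Lambda\}>0.295$. \qed

\begin{table}[ht]
\centering
\begin{tabular}{c|cccc|ccc}
\toprule
$(s,a)$&$\pi_{a-1}$&$\pi_a$&$\pi_{a+1}$&$\pi_{a+2}$&$w_0$&$\varphi(w_0)$&$F(w_0)$\\
\midrule
(3,1)&0.2441&0.4395&0.2637&0.0527&0.600&&\\
(4,1)&0.2401&0.4116&0.2646&0.0756&0.606&&\\
(5,1)&0.2373&0.3955&0.2637&0.0879&0.610&&\\
(6,1)&0.2353&0.3850&0.2625&0.0955&0.612&&\\
\midrule
(4,2)&0.2500&0.3750&0.2500&0.0625&0.655&0.851&0.315\\
(5,2)&0.2412&0.3446&0.2462&0.0879&0.680&0.827&0.308\\
(6,2)&0.2353&0.3268&0.2420&0.1009&0.697&0.822&0.306\\
(6,3)&0.2344&0.3125&0.2344&0.0938&0.725&0.841&0.303\\
(7,2)&0.2310&0.3150&0.2386&0.1085&0.709&0.813&0.301\\
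(7,3)&0.2264&0.2934&0.2282&0.1065&0.753&0.844&0.302\\
(8,2)&0.2278&0.3066&0.2358&0.1134&0.718&0.810&0.298\\
(8,3)&0.2206&0.2807&0.2233&0.1137&0.773&0.850&0.301\\
(8,4)&0.2188&0.2734&0.2188&0.1094&0.792&0.864&0.299\\
\bottomrule
\end{tabular}
\caption{Rounded values used in Cases 1 and 3.}\label{tab:2}
\end{table}

\end{document}
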